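\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}
\theoremstyle{plain}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introCube}{Theorem \ref{thm:cube}}
\newtheorem*{introSq}{Corollary \ref{cor:sq}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

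\title{A Khovanov Stable Homotopy Type for Virtual Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stable homotopy type for virtual links whose cohomology is Manturov's integral Khovanov homology. After inverting $3$, it comes from a cube of wedges of spheres that lifts the Khovanov cube of a diagram, and it is compatible with the skein sequence and with split unions. The cube needs no orientation of the link, so unoriented Khovanov homology is refined as well. The mod $p$ Steenrod algebra therefore acts on the Khovanov homology of virtual links for every $p\neq3$, and every Steenrod square acts nontrivially for some virtual link. We show that the ladybug matchings used for classical links need not exist for a virtual diagram. In their place we use a local model for a crossing, built from the Serre functor of the $A_2$ quiver over the sphere spectrum.
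\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology of a classical link is the cohomology of a spectrum whose stable homotopy type is a link invariant. This theorem of Lipshitz and Sarkar \cite{LS} (see also \cite{HKK,LLS}) gives Steenrod operations on Khovanov homology, and these distinguish links that the homology does not \cite{Seed}. Khovanov homology extends to virtual links with integer coefficients by work of Manturov \cite{Man}. It was reformulated by Dye, Kaestner and Kauffman \cite{DKK}, and Baldridge, Kauffman and McCarty \cite{BKM} gave a version $\widetilde{Kh}$ for unoriented links. In this paper we lift these theories to spectra.

The problem of finding such a lift was taken up by Kauffman and Ogasa \cite{KO}. They defined a second Steenrod square for virtual links, using complexes with cells in five consecutive dimensions, and left the stable homotopy type open. Kauffman, Nikonov and Ogasa \cite{KNO1,KNO2} constructed homotopy types for links in a fixed thickened surface, but these refine a different homology, one that depends on the surface. Our main result applies to all virtual links.

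\begin{introMain}
For every oriented virtual link $L$ and every $j$ there is a finite spectrum $\cX^j(L)$, whose stable homotopy type is an invariant of $L$, with
\[H^i(\cX^j(L);\Z)\cong Kh^{i,j}(L;\Z).\]
After a change of grading it is an invariant of the unoriented link and refines $\widetilde{Kh}(L)$. It is also unchanged by the $Z$-move.
\end{introMain}

A wedge of Moore spectra has any prescribed cohomology, so the content of this theorem lies in how $\cX^j(L)$ is built. Away from the prime $3$ it is obtained by totalizing a lift of the whole cube of resolutions. Write $C^j_D$ for the part of Manturov's cube in quantum grading $j$, and $D_A$, $D_B$ for the two smoothings of a diagram $D$ at a crossing.

\begin{introCube}
For every virtual diagram $D$ there is a homotopy coherent cube $\cW^j_D$ of finite wedges of copies of $\Sph[\frac13]$ with $H_0(\cW_D^j)\cong C^j_D\otimes\Z[\frac13]$. Its two faces at a crossing are $\cW^j_{D_A}$ and $\cW^{j-1}_{D_B}$, and disjoint unions of diagrams give smash products of cubes.
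\end{introCube}

\begin{introSq}
For $p\neq3$ the mod $p$ Steenrod algebra acts on $Kh(L;\Z/p)$, compatibly with the long exact sequence of a crossing, and the resulting module is a virtual link invariant. For each $k\ge1$ there is a non-classical link on which $\Sq^k\neq0$.
\end{introSq}

The classical construction cannot simply be repeated. It rests on a coherent choice of ladybug matchings, and in Proposition~\ref{prop:nogo} we give a five-crossing virtual diagram for which no coherent choice exists. Our construction is instead local. We assign a small diagram of spectra to a crossing and contract these diagrams along the edges of $D$. No planarity is needed for this, and all higher coherences are automatic.

The local model is suggested by the matrix factorizations of Khovanov and Rozansky \cite{KR} for the potential $x^3$, in the unoriented form used by Ballinger \cite{Bal}. Graded matrix factorizations of $x^3$ are equivalent to representations of the $A_2$ quiver \cite{KST}. The latter make sense in spectra, where the cube of the Serre functor is still the suspension \cite{GS}. We use none of this theory directly, since everything needed is a short computation with pushouts. The local model produces a cube that is too large, and two further steps cut it down. A monotone function on its indexing poset recovers the quantum grading, and averaging over a finite $3$-group removes the extra generators. The averaging is the reason for inverting $3$.

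Two limitations should be stated. First, at the prime $3$ we define $\cX^j(L)$ to be a wedge of Moore spectra, so there it carries nothing beyond homology. Second, classical links already have several spectra refining even Khovanov homology \cite{SSS,Raj}. We do not identify the restriction of $\cX$ to classical links with any of them, and we do not compare our $\Sq^2$ with that of \cite{KO}.

\begin{quest}\label{q:compare}
For classical links, is $\cX$ equivalent at the prime $2$ to one of the even spectra of \cite{SSS}?
\end{quest}

\section{Bracket Homology of Virtual Links}\label{sec:bracket}

\subsection{The bracket complex}
We regard a virtual diagram $D$ as an abstract graph whose four-valent vertices are the $n$ classical crossings, each with its $A$- and $B$-smoothing. Virtual crossings are ignored. We also allow two-valent vertices, called \emph{marks}, and we require each component to contain a vertex. Detour moves do not change these data. Neither does the \emph{$Z$-move}, which turns a crossing over and flanks it by two virtual crossings.

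At each crossing choose a half-edge and call it $1$. Number the others so that the $A$-smoothing consists of the arcs $12$ and $34$, and the $B$-smoothing of the arcs $14$ and $32$. Direct each arc from its odd end to its even end; this is a source-sink orientation. A mark has a single arc. A \emph{state} $v\in\{0,1\}^n$ is a choice of smoothings, and $|v|$ is the number of $B$-smoothings. The circles of a state are made of edges and arcs.

Let $V=\Z[x]/(x^2)$, with multiplication $\mu$ and with $\Delta(1)=1\otimes x+x\otimes1$, $\Delta(x)=x\otimes x$. The group $C_D(v)$ is generated by symbols
\[(O_1,y_1)\wedge\dots\wedge(O_k,y_k),\]
linear in each $y_i\in V$, where $O_1,\dots,O_k$ are the circles of $v$, ordered and oriented. Exchanging two factors changes the sign. Reversing a circle applies $x\mapsto-x$ to its label. The symbols with all $y_i\in\{1,x\}$ are the \emph{enhanced states}. The quantum grading $j$ of an enhanced state is $|v|$, plus the number of labels $1$, minus the number of labels $x$.

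Changing one smoothing from $A$ to $B$ merges two circles, splits a circle, or turns one circle into one circle. In the last case, a \emph{single cycle} smoothing, the associated map is zero. In the other cases, orient the circles involved by their arcs at the crossing, and put them at the front, the one through half-edge $1$ first. Then apply $\mu$ or $\Delta$. The faces of this cube anticommute, and the homology of the total complex is the \emph{bracket homology} $H^{i,j}(D)$. As in \cite{BKM},
\begin{align*}
Kh(L)&=H(D)[-n_-]\{n_+-2n_-\},\\
\widetilde{Kh}(L)&=H(D)[-s_--\tfrac12m]\{s_+-2s_--\tfrac12m\}.
\end{align*}
Here $n_\pm$ counts positive and negative crossings, $s_\pm$ counts positive and negative self-crossings, and $m$ counts crossings between different components.

Order the crossings, and multiply each map by $-1$ once for each earlier $B$-smoothing. This gives a commutative cube with the same total complex. We denote its part in quantum grading $j$ by $C_D^j$.

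\begin{rem}
In \cite{Man,DKK,BKM} the source-sink orientation and the order of the two arcs are read from an orientation of the link, and reversals are recorded by cut points. Changing these local choices at a crossing $c$ multiplies its merge maps by a sign $a_c$ and its split maps by a sign $b_c$. On a face where $c$ and $c'$ join the same two circles, with no single cycle smoothing, anticommutativity forces $a_cb_c=a_{c'}b_{c'}$. Crossings of any two types occur together in such a face of some diagram. So for any local rule that gives a differential, $a_cb_c$ is a constant $\epsilon$. Multiplying an enhanced state by $\epsilon$ for each label $x$, and by $a_c$ for each $B$-smoothed $c$, identifies that complex with the one above.
\end{rem}

\subsection{Ladybug matchings do not exist}
A \emph{path} is a sequence of enhanced states, each occurring in the differential of the one before. The construction of \cite{LS}, in the form given in \cite{LLS}, starts from a \emph{coherent system of matchings}. For each square face and each pair of endpoints, this is a bijection between the paths along one side of the square and the paths along the other. On each three-dimensional face, the composite of the six bijections around the hexagon of orderings must be the identity.

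\begin{prop}\label{prop:nogo}
There is a virtual diagram with five crossings and no single cycle smoothings that has no coherent system of matchings.
\end{prop}

\begin{proof}
Take a diagram whose all-$A$ state is one oriented circle with five untwisted chords, in which chord $a$ crosses exactly the chords $a\pm1$ modulo $5$. Start with the label $1$. After surgery on a chord $a$, a path is recorded by the side of $a$ that receives the label $x$. If $a$ crosses $b$, the matching on their face is thus a bijection from the sides of $a$ to the sides of $b$. Put $\epsilon_{ab}=1$ if it sends the side of $a$ running from $p$ to $p'$ to the side of $b$ containing $p'$, and put $\epsilon_{ab}=-1$ otherwise. Passing to the inverse bijection shows that $\epsilon_{ba}=-\epsilon_{ab}$.

Suppose that $b$ and $c$ are disjoint and both cross $a$. For each ordering of these three chords there are two paths from $1$ to $x\otimes x$, and they are distinguished by their first step. Exchanging the last two steps does not affect the first. Exchanging $b$ and $c$ in the first two positions is forced by the labels: it matches the sides of $b$ and $c$ that contain the same endpoint of $a$. The hexagon relation therefore says that $\epsilon_{ab}=\epsilon_{ac}$. Hence $\epsilon_{a,a+1}=\epsilon_{a,a-1}=-\epsilon_{a-1,a}$ for every $a$, which is impossible on a cycle of odd length.
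\end{proof}

\section{Spectra for Arcs, Circles and Crossings}\label{sec:local}

\subsection{Contraction}
We work in the stable $\infty$-category $\Sp$ of spectra \cite{Lur}. For a finite set $H$ of indices, let $\cC_H$ be the $\infty$-category of functors $\{0<1\}^H\to\Sp$. The smash product gives an external product $\boxtimes$. To \emph{contract} two indices of $X\in\cC_H$ is to form, in those two indices, the pushout of
\[X(1,0)\longleftarrow X(0,0)\longrightarrow X(0,1).\]
This operation is symmetric in the two indices. Contractions commute coherently with each other and with $\boxtimes$.

An object with two indices is a \emph{bimodule}. Contracting one index of $N$ with one of $N'$ gives a bimodule $N\circ N'$. Contracting the two indices of $N$ gives a spectrum $\tr N$, and exchanging them gives the transpose $N^\top$. Contracting a bimodule into the index $h$ of an object is called \emph{twisting at $h$} and is written $\circ_h$.

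For a convex subset $W$ of $\{0<1\}^H$, let $\Sph_W$ be the diagram that is constantly $\Sph$ on $W$ and zero elsewhere. Put
\[I=\Sph_{\{i_1+i_2\ge1\}},\qquad S=\Sph_{\{i_1+i_2\le1\}},\qquad T=S\circ S.\]
All three are equivalent to their transposes. Computing the pushouts shows that twisting by $I$ does nothing, while twisting by $S$ sends an arrow $X_0\to X_1$ to $X_1\to X_1/X_0$. Rotating a cofiber sequence three times suspends it. Thus $S^3\simeq\Sigma I$, so $S$ and $T$ are invertible, and
\[T^3\simeq\Sigma^2I,\qquad T^{-1}\simeq\Sigma^{-1}S.\]

\begin{lem}\label{lem:trace}
Let $a\in\Z$, and let $w\in\{-1,0,1\}$ be congruent to $a$ modulo $3$. Then $\tr T^a$ is a sphere of dimension $(2a+w)/3$ if $w\ne0$, and a wedge of two such spheres if $w=0$.
\end{lem}

\begin{proof}
From the definitions, $\tr I=\Sph\vee\Sph$ and $\tr S=\Sph$. The bimodule $T$ has $T(0,0)=\Sph$ and $T(1,0)=T(0,1)=0$, so $\tr T=\Sigma\Sph$. This gives the cases $a=0,-1,1$, and $T^3\simeq\Sigma^2I$ gives the rest.
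\end{proof}

Now take $H=\{1,2,3,4\}$, with subscripts showing which indices a bimodule uses.

\begin{lem}\label{lem:maps}
The endomorphism spectra of $I$ and of $I\boxtimes I$ are $\Sph$. Also
\[\Map(I_{12}\boxtimes I_{34},\,S_{14}\boxtimes I_{32})\simeq\Sph,\]
generated by the map $s$ that is the identity wherever source and target are both nonzero.
\end{lem}

\begin{proof}
If $W$ is upward closed, then $\Sph_W$ is a left Kan extension from $W$, so $\Map(\Sph_W,Y)=\lim_WY$. The support of $I$ is a three-element zigzag, which is contractible. This proves the first statement.

For the second, let $W$ be the support of $I_{12}\boxtimes I_{34}$. On $W$, the condition $i_1+i_4\le1$ implies $i_2+i_3\ge1$. So the target restricts to $\Sph_{W'}$, where $W'=W\cap\{i_1i_4=0\}$. Since $W'$ is downward closed in $W$, this is a right Kan extension from $W'$. The poset $W'$ consists of two zigzags meeting in a point, so it is contractible and the limit is $\Sph$.
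\end{proof}

We call $s$ the \emph{saddle}. The next lemma will give the multiplication and the comultiplication.

\begin{lem}\label{lem:closure}
The saddle becomes an equivalence after either of the following operations:
\begin{enumerate}
\item[(a)] joining the indices $1$ and $2$ through a copy of $T$;
\item[(b)] contracting the indices $1$ and $4$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) the source and target are both equivalent to $\Sigma I$, and in (b) they are both equivalent to $I$. By Lemma~\ref{lem:maps} it is enough to check one nonzero entry.

For (a) take $(i_3,i_4)=(1,0)$. There $s$ is the map from $I_{12}$ to the constant diagram, with cofiber $(\Sph\to0)\boxtimes(\Sph\to0)$. Twisting each factor by $S$ gives $(0\to\Sigma\Sph)\boxtimes(0\to\Sigma\Sph)$, whose trace is zero.

For (b) take $(i_2,i_3)=(1,0)$. There we take pushouts of a map from $(0\leftarrow0\to\Sph)$ to $(\Sph\leftarrow\Sph\to\Sph)$ that is the identity on the last term. This gives an equivalence.
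\end{proof}

\subsection{Gluing arcs}\label{sec:gluing}
Signs are most easily controlled after a change of coefficients. Let $\K$ be the commutative $H\Z$-algebra $H\Z[u^{\pm1}]$ with $|u|=2$, and write $\overline X=\K\wedge X$. We regard $\overline X$ as an object of the \emph{homotopy} category of diagrams of $\K$-modules. We use $u$ to identify $\Sigma^2$ with the identity, so homotopy groups are $\Z/2$-graded.

Lemma~\ref{lem:maps} holds with $\K$ in place of $\Sph$, by the same proof. So for the pairs of objects in that lemma, and for their twists by powers of $T$, the passage from $X$ to $\overline X$ is a bijection on homotopy classes of maps. In particular $\overline T{}^a$ has automorphism group $\{\pm1\}$. Its isomorphism class depends only on $a$ modulo $3$.

\begin{lem}\label{lem:glue}
There are bimodules $N_a\cong\overline T{}^a$, for $a\in\Z/3$, with associative isomorphisms $N_a\circ N_b\to N_{a+b}$. Such a system is unique up to unique isomorphism. There are involutive isomorphisms $N_a^\top\to N_a$ compatible with it.
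\end{lem}

\begin{proof}
For arbitrary choices, the failure of associativity is a $3$-cocycle of $\Z/3$ with values in $\{\pm1\}$. Two associative systems differ by a $2$-cocycle, and an automorphism of a system is a homomorphism $\Z/3\to\{\pm1\}$. Since $H^k(\Z/3;\{\pm1\})=0$ for $k=1,2,3$, existence and uniqueness follow. The transposes $N_a^\top$ form another associative system, so uniqueness gives the last statement.
\end{proof}

Consequently a chain of bimodules $N_a$, each inserted in either direction, is canonically isomorphic to $N_r$, where $r$ is the sum of the subscripts. We call these the \emph{gluing isomorphisms}. Close such a chain into a circle. An orientation and a starting point then identify its homotopy with
\[V_r=\pi_*\tr N_r.\]
By Lemma~\ref{lem:trace}, $V_{\pm1}\cong\Z$ is odd and $V_0\cong\Z^2$ is even. Moving the starting point past $N_a$ changes the identification by the automorphism $\varrho_a$ of $V_r$ induced by
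\[\tr N_r\cong\tr(N_a\circ N_{r-a})\cong\tr(N_{r-a}\circ N_a)\cong\tr N_r.\]
By associativity, $a\mapsto\varrho_a$ is an action of $\Z/3$.

\begin{lem}\label{lem:rho}
This action is trivial on $V_{\pm1}$. Its coinvariants on $V_0\otimes\Z[\frac13]$ are zero.
\end{lem}

\begin{proof}
The first statement holds because $3$ is odd. For the second it suffices to show that $\varrho_1\ne1$, since an element of order three in $GL_2(\Z)$ satisfies $\det(1-\varrho_1)=3$.

For an invertible bimodule $M$, twisting by $M$ at one index and by the inverse of its transpose at the other preserves traces and carries $I$ to $I$. This gives an automorphism $c_M$ of $V_0$, which is well defined and multiplicative up to sign. We have $c_T=\pm\varrho_1^{\pm1}$ and $c_{\Sigma I}=\pm1$. If $\varrho_1=1$, then $S^3\simeq\Sigma I$ would give $c_S=\pm1$.

Let $X=(0\to\Sph)$ and $Y=(\Sph\xrightarrow{=}\Sph)$, so that twisting $X$ by $S$ gives $Y$. The inclusions of $X\boxtimes Y$ and $Y\boxtimes X$ into $I$ generate their mapping spectra. On traces they are the inclusions of the two summands of $\tr I$. Twisting by $(S,S^{-1})$ carries the first inclusion to the second, up to sign. Hence $c_S\ne\pm1$.
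\end{proof}

\subsection{The crossing}
Let $Q$ be the following poset. An element is a smoothing of the crossing together with a residue in $\Z/3$ on each of its two arcs. An $A$-element lies below a $B$-element when the sum of the residues of the $B$-element is one less than that of the $A$-element. There are no other relations. Thus $Q$ has three components, each a complete bipartite graph $K_{3,3}$. For a half-edge $h$, let $\tau_h$ be the automorphism of $Q$ that adds $1$ on the arc through $h$.

For $q\in Q$, let $N_q$ be the external product of the bimodules $N_a$ on its two arcs. If $q<q'$, then the maps $N_q\to\Sigma N_{q'}$ form an infinite cyclic group, because this pair is a twist of the pair in Lemma~\ref{lem:maps}. Twisting at the four half-edges and gluing defines an action of $(\Z/3)^4$ on the generators of these groups. The action is transitive on the relations $q<q'$. A stabilizer has odd order, so it cannot exchange the two generators. Hence there are exactly two invariant choices of a generator for each relation, and they differ by a global sign. We fix one and call its members the \emph{standard saddles}. A different choice of the half-edge $1$ changes them by at most this global sign.

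Label the components of $Q$ by the integer $t\in\{0,1,2\}$ that represents the sum of the residues of an $A$-element. For each $q$ choose integers $a,b$ representing its residues, with $a+b=t$ for an $A$-element and $a+b=t-1$ for a $B$-element. Put
\[\Phi(q)=T^a_{12}\boxtimes T^b_{34}\qquad\text{or}\qquad\Phi(q)=\Sigma\,T^a_{14}\boxtimes T^b_{32},\]
respectively, and fix isomorphisms $\overline T{}^a\cong N_a$.

\begin{lem}\label{lem:Phi}
These objects form a functor $\Phi\colon Q\to\cC_{\{1,2,3,4\}}$ whose arrows lift the standard saddles. For each half-edge $h$ and integer $k$ there is an equivalence of functors
\[T^k\circ_h\Phi\simeq\Sigma^{2\epsilon}\,\Phi\tau_h^k\]
lifting the gluing isomorphisms, where $\epsilon$ is an integer that is constant on each component of $Q$. Different choices give equivalent functors, by an equivalence that lifts the evident isomorphisms up to a common sign on the $B$-elements.
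\end{lem}

\begin{proof}
For $q<q'$, the pair $\Phi(q),\Phi(q')$ is a twist of the source and target of $s$ by integer powers of $T$. So the standard saddle has a unique lift up to homotopy. The nerve of $Q$ is one-dimensional. Therefore these lifts define a functor, and any family of equivalences commuting with them up to homotopy extends to an equivalence of functors.

The two sides of the displayed formula are equivalent at each $q$, because $T^3\simeq\Sigma^2I$. Choose the equivalence that lifts the gluing isomorphism. These equivalences commute with the arrows after smashing with $\K$, by invariance of the standard saddles. Hence they commute with the arrows up to homotopy. The last statement follows in the same way.
\end{proof}

For a mark we take $Q=\Z/3$ with the discrete order, and $\Phi(t)=T^t$ for $t\in\{0,1,2\}$. Lemma~\ref{lem:Phi} holds for marks too.

\section{The Bracket Cube of Spectra}\label{sec:cube}

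Let $R=\Z[\frac13]$. The aim of this section is the following theorem.

\begin{thm}\label{thm:cube}
For every virtual diagram $D$ and every $j$ there is a functor $\cW^j_D\colon\{0<1\}^n\to\Sp$ whose values are finite wedges of copies of $\Sph[\frac13]$, with an isomorphism of cubes $H_0(\cW^j_D)\cong C_D^j\otimes R$. Up to equivalence it does not depend on the marks or on any other choice. Moreover:
\begin{enumerate}
\item[(a)] its two faces at a crossing are equivalent to $\cW^j_{D_A}$ and $\cW^{j-1}_{D_B}$;
\item[(b)] $\cW^j_{D\sqcup D'}\simeq\bigvee_{j_1+j_2=j}\cW^{j_1}_D\wedge\cW^{j_2}_{D'}$.
\end{enumerate}
On homology, all of these equivalences take each enhanced state to the corresponding enhanced state, up to sign.
\end{thm}

\subsection{Labeled states and the quantum grading}
Let $P$ be the product of the posets $Q$ over all vertices of $D$. An element $p\in P$ is a state $v$ with a residue on each arc. Take the external product of the functors $\Phi$ over the vertices, and contract the two half-edges of every edge. The result is a functor
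\[F\colon P\longrightarrow\Sp.\]
The \emph{weight} $w(O)\in\{-1,0,1\}$ of a circle $O$ of $v$ is the sum of the residues on its arcs. Define
\[j(p)=|v|+\sum_Ow(O),\]
and let $t(p)$ be the sum of the integers $t$ over the vertices. The spectrum $F(p)$ is the $|v|$-fold suspension of a smash product of traces $\tr T^a$, one for each circle, and the exponents add up to $t(p)-|v|$. By Lemma~\ref{lem:trace}, it is a wedge of spheres of dimension
\[d(p)=\tfrac13\bigl(2t(p)+j(p)\bigr).\]

\begin{lem}\label{lem:monotone}
The function $j$ is order preserving.
\end{lem}

\begin{proof}
Suppose that $p<p'$ differ at one crossing. Then $|v|$ rises by one and the total residue falls by one, so $j(p')\equiv j(p)$ modulo $3$. At most three circles are involved, counting those before and after the change. Hence $j(p')-j(p)\ge1-3=-2$, and so $j(p')\ge j(p)$.
\end{proof}

Thus the level set $P^j$ is convex, and $d$ is constant on each of its components. Restrict $\Sigma^{-d}F$ to $P^j$, invert $3$, and extend by zero to $P$. This extension is functorial, being a right Kan extension to $\{p: j(p)\ge j\}$ followed by a left Kan extension.

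A $Q$-shaped diagram in a stable $\infty$-category functorially determines an arrow, from the sum of its values on $A$-elements to the sum of its values on $B$-elements. The matrix entries are the given maps when $q<q'$, and zero otherwise. Apply this at every crossing, and sum over the residues at the marks. We obtain a cube $\cY^j_D$, whose value at $v$ is the wedge of the spectra $\Sigma^{-d}F(p)[\frac13]$ over the $p\in P^j$ with state $v$.

The homology of this cube lies in degree zero and can be computed with coefficients in $\K$. The summand of $p$ is the tensor product of $R$ with the groups $V_{w(O)}$, one for each circle, subject to the Koszul sign rule. The maps are sums of standard saddles. If we regard the saddles as odd maps, then the faces anticommute. Passing between this description and the commutative cube introduces exactly the signs used to define $C_D^j$.

\subsection{Sliding along an edge}
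Let $e$ be an edge with half-edges $h$ and $h'$. By Lemma~\ref{lem:Phi}, both $F\tau_h$ and $F\tau_{h'}$ are equivalent to the contraction with $T$ inserted in $e$, up to an even suspension on each component of $P$. The automorphism $\tau_{h'}\tau_h^{-1}$ of $P$ preserves the state and the weight of every circle, so it preserves $P^j$. We obtain a self-equivalence $g_e$ of the cube $\cY^j_D$.

On homology, $g_e$ detaches $N_1$ from the arc at one end of $e$ and glues it to the arc at the other end. By Lemma~\ref{lem:glue}, these maps generate an action of $G=(\Z/3)^E$ on $H_0(\cY^j_D)$, where $E$ is the set of edges. We do not need an action of $G$ on the cube of spectra itself.

\begin{prop}\label{prop:homology}
The cube of coinvariants $H_0(\cY^j_D)_G$ is isomorphic to $C^j_D\otimes R$.
\end{prop}

\begin{proof}
We treat all $j$ at once, using only the components of the saddles that preserve $j$.

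\smallskip\noindent{\bf The groups.} The slides along the edges of a circle act transitively on its labelings of a given weight $r$. The stabilizer is generated by sliding once around the circle, and it acts on $V_r$ through $\varrho$. By Lemma~\ref{lem:rho}, circles of weight $0$ contribute nothing to the coinvariants, and for the other circles the starting point is irrelevant. So after orienting and ordering the circles, the coinvariants at $v$ are a tensor product of copies of the odd module $(V_1\oplus V_{-1})\otimes R$, one for each circle. Reversing a circle acts on $V_{\pm1}$ by a sign $\rho_\pm$.

\smallskip\noindent{\bf Single cycle smoothings.} If such a smoothing preserves $j$, it lowers the weight of its circle by one. The old or the new weight is then $0$, so the map on coinvariants is zero.

\smallskip\noindent{\bf Merges and splits.} Orient the circles involved by their arcs at the crossing, and move them to the front in the order of Section~\ref{sec:bracket}. Gluing the rest of each circle into these arcs shows that the maps are universal maps $\mu'$ and $\Delta'$, independent of the diagram. Among nonzero weights, the changes that preserve $j$ are
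\[(1,r)\to r,\qquad(r,1)\to r,\qquad r\to(-1,r),\qquad r\to(r,-1).\]

Consider a merge $(1,r)\to r$. By Lemma~\ref{lem:closure}(a), a standard saddle evaluated on a generator of $V_1$ gives an automorphism $\pm1$ of the bimodule on the other arc. The sign does not depend on $r$, by invariance under twisting. There are three elements $p'>p$ at this crossing. They are permuted transitively by sliding around one of the two merging circles, so they contribute equally to the coinvariants. Hence there is a generator $1$ of $V_1\otimes R$ with $\mu'(1\otimes y)=y$ for all $y$.

For a split, the three elements $p'>p$ give three different pairs of weights. By Lemma~\ref{lem:closure}(b), there is a generator $x$ of $V_{-1}$ such that the component of $\Delta'(y)$ whose first circle has weight $-1$ is $x\otimes y$.

Renumbering the half-edges by $(13)(24)$ preserves the directions of the arcs and exchanges the two circles. It multiplies all standard saddles by one sign. Since $\mu'(1\otimes1)=1$ and the element $1$ is odd, that sign is $-1$. It cancels the Koszul sign, so $\mu'$ and $\Delta'$ are symmetric in the ordinary sense. Thus $\mu'=\mu$ and $\Delta'=\Delta$.

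\smallskip\noindent{\bf Reversal.} Take the diagram whose all-$A$ state is one circle with two crossing chords, exactly one of them twisted. One side of its square consists of single cycle smoothings. The other side is a split followed by a merge in which one circle is reversed, and it sends $1$ to $\pm(\rho_++\rho_-)x$. Hence $\rho_-=-\rho_+$. If $\rho_+=1$, we have found the cube of Section~\ref{sec:bracket}.

Suppose that $\rho_+=-1$. It is enough to find a sign $\kappa$, depending on a state with oriented circles, with two properties. It should change when one circle is reversed. It should be preserved by a merge or split when the orientations agree with the arcs at that crossing. Multiplication by $\kappa$ is then the required isomorphism.

Call the edges and arcs \emph{cells}. Identify the arcs $12$ and $14$ at each crossing, and likewise $34$ and $32$, so that the set of cells does not depend on the state. Fix a direction on each cell, using the given one for arcs at crossings, and fix orderings of the cells and of the half-edges. An orientation of the circles defines a bijection from cells to half-edges, taking each cell to its initial end. Let $\kappa$ be the sign of this bijection, times $-1$ for each cell traversed against its direction. Reversing a circle with $k$ cells multiplies $\kappa$ by $(-1)^{k-1}(-1)^k=-1$. A merge or split as above changes neither factor.
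\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}
Consider the self-map
\[\Pi=\prod_{e\in E}\tfrac13(1+g_e+g_e^2)\]
of $\cY^j_D$, with the factors composed in any order. On homology it is the projection onto the invariants of $G$. Define $\cW^j_D$ to be the mapping telescope of $\Pi$. The map $\cY^j_D\to\cW^j_D$ induces on homology the quotient map to the coinvariants. Each vertex of $\cW^j_D$ is connective, with homology a finitely generated free $R$-module in degree zero, so it is a wedge of copies of $\Sph[\frac13]$. Proposition~\ref{prop:homology} identifies the homology of the cube.

The map from $\cY^j_D$ to the product of the telescopes of $\Pi$ and $1-\Pi$ is a homology isomorphism, hence an equivalence. So $\cY^j_D\to\cW^j_D$ has a section. It follows that \emph{a map between two of the cubes $\cY$ that descends to an isomorphism of coinvariants induces an equivalence of the cubes $\cW$}: compose it with the section and the projection. The same holds for faces and smash products of these cubes. It remains to supply such maps.

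Changes in the local choices are covered by Lemma~\ref{lem:Phi}. A mark that is not the only vertex on its component can be absorbed into a neighboring vertex by the equivalences of that lemma. This maps each of the three summands indexed by the residue at the mark equivalently onto the cube without the mark.

For (a), fix the smoothing at a crossing and regard its two arcs as marks. The restriction of $F$ is then the functor of the smoothed diagram, up to suspensions that are removed by the normalization $\Sigma^{-d}$. In the case of the $B$-smoothing, $j$ is shifted by one.

For (b), the poset of $D\sqcup D'$ is $P_D\times P_{D'}$, and its functor is the smash product. By Lemma~\ref{lem:monotone}, its level set is the disjoint union, as a poset, of the products $P_D^{j_1}\times P_{D'}^{j_2}$.

In every case the map on homology is a gluing isomorphism, up to a sign depending only on the state and the quantum gradings. So it descends to the coinvariants and takes enhanced states to enhanced states, up to sign. \qed

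\section{The Khovanov Spectrum of a Virtual Link}\label{sec:spectrum}

\subsection{The bracket spectrum}
To return to integer coefficients we keep track of a lattice. Let $\cM$ be the stable $\infty$-category of pairs $(X,C)$, where $X$ is a finite $\Sph[\frac13]$-module and $C$ is a perfect complex of abelian groups, together with an equivalence $H\Z\wedge X\simeq C[\frac13]$. By the Hurewicz theorem, a map in $\cM$ is an equivalence exactly when it is a quasi-isomorphism on $C$. Modules concentrated in degree zero form an ordinary category. So Theorem~\ref{thm:cube} makes $(\cW_D^j,C_D^j)$ a cube in $\cM$, and the equivalences of that theorem hold in $\cM$. Let $Z^j(D)\in\cM$ be the total fiber of this cube. Its complex has homology $H^{i,j}(D)$ in degree $-i$.

Given $(X,C)\in\cM$, let $M$ be the wedge of Moore spectra with homology $H_*(C)\otimes\Z_{(3)}$. Let $|(X,C)|$ be the pullback of
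\[X\longrightarrow X_{\mathbb Q}\longleftarrow M.\]
It is bounded below, and its homology is $H_*(C)$ by the Mayer--Vietoris sequence. It is therefore a finite spectrum, and inverting $3$ recovers $X$. Maps to a rational spectrum are determined by homology, and isomorphisms of groups are realized by equivalences of Moore spectra. So the homotopy type of $|(X,C)|$ depends only on the equivalence class of $(X,C)$.

\begin{defn}
The \emph{bracket spectrum} $\cB^j(D)$ is the Spanier--Whitehead dual of $|Z^j(D)|$. If $D$ is a diagram of $L$, put
\[\cX^j(L)=\Sigma^{-n_-}\cB^{j-n_++2n_-}(D),\qquad
\widetilde\cX^j(L)=\Sigma^{-s_--\lfloor m/2\rfloor}\cB^{j-s_++2s_-+m/2}(D).\]
The first formula uses an orientation of $L$, and the second does not.
\end{defn}

\begin{thm}\label{thm:main}
The stable homotopy type of $\cX^j(L)$ is an invariant of the oriented virtual link $L$, and that of $\widetilde\cX^j(L)$ is an invariant of the unoriented link. Both are unchanged by the $Z$-move. Their integral cohomology groups are
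\[H^i(\cX^j(L))\cong Kh^{i,j}(L),\qquad H^i(\widetilde\cX^j(L))\cong\widetilde{Kh}{}^{\,i-\epsilon/2,\,j}(L),\]
where $\epsilon\in\{0,1\}$ is the parity of $m$.
\end{thm}

The cohomology is correct by construction, and detour moves and $Z$-moves do not change the data from which $\cB^j(D)$ is built. What remains is invariance under the classical Reidemeister moves.

\subsection{Cancellation}
We use Gaussian elimination, as in \cite{BN}, in the category $\cM$.

\begin{lem}\label{lem:gauss}
Let $Z$ be an object of a stable $\infty$-category with a finite decreasing filtration, with layers $\Sigma^{-h}Z_h$ and connecting maps $\partial\colon Z_h\to Z_{h+1}$. Suppose that for one $h$ we have $Z_h=X\oplus U$ and $Z_{h+1}=Y\oplus U'$, and that the component $\partial_{YX}$ is an equivalence. Then $Z$ has a filtration in which these two objects are replaced by $U$ and $U'$, with connecting map
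\[\partial'=\partial_{U'U}-\partial_{U'X}\partial_{YX}^{-1}\partial_{YU}.\]
The other connecting maps are obtained by restriction and projection.
\end{lem}

\begin{proof}
The subquotient formed by the two layers is a shift of the fiber of $\partial$. Row and column operations identify this fiber with the fiber of $\partial'$, compatibly with the projections to $U$ and the maps from $\Sigma^{-1}U'$. Replace the intermediate term of the filtration by the one that this description provides.
\end{proof}

Suppose that $D$ contains a classical tangle. Totalize $\cW^j_D$ over the crossings outside the tangle, and filter $Z^j(D)$ by the number of $B$-smoothings inside it, which we call the \emph{height}. Call a closed circle in a smoothing of the tangle a \emph{small circle}. By Theorem~\ref{thm:cube}, the layers split into \emph{blocks}, one for each smoothing of the tangle and each labeling of its small circles by $1$ and $x$. Each block is $Z^{j'}(D')$ for the appropriate $j'$, where $D'$ is the smoothed diagram with the small circles deleted.

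On complexes, the maps between blocks are the components of the bracket differential. Draw an arrow between two blocks when this component is nonzero. Two kinds of arrow are isomorphisms of complexes, and hence equivalences in $\cM$. One merges a small circle labeled $1$, and the other splits off a small circle labeled $x$; in both, the other labels are carried along.

Choose a matching made of such arrows. A \emph{zigzag} is a path that alternates between unmatched arrows and reversed matched arrows. Suppose there is no closed zigzag. Then Lemma~\ref{lem:gauss} removes the matched pairs one at a time, since on complexes no step changes a remaining matched arrow. On complexes, the new map between two unmatched blocks is the signed sum of the composites along the zigzags joining them; compare \cite{Sk}.

\subsection{The Reidemeister moves}
We show in each case that one block survives, and that it belongs to the simplified diagram $D'$. This gives
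\begin{equation}\label{eq:shift}
Z^j(D)\simeq\Sigma^{-h}Z^{j-k}(D'),
\end{equation}
where $h$ is the height of the block and $k$ is its shift in quantum grading.

\smallskip\noindent{\bf The first move.} If the small circle is in the $A$-smoothing, cancel the merge out of its label $1$. The label $x$ survives, and $(h,k)=(0,-1)$. If the small circle is in the $B$-smoothing, cancel the split into its label $x$. The label $1$ survives, and $(h,k)=(1,2)$.

\smallskip\noindent{\bf The second move.} One smoothing of height one has a small circle. Cancel the split into its label $x$ and the merge out of its label $1$. The other smoothing of height one survives, and $(h,k)=(1,1)$.

\smallskip\noindent{\bf The third move.} Given the second move, it is enough to compare the braid $\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$ with the trivial braid. This form of the move is also used in \cite{LS}.

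Number the crossings $1,\dots,6$. Record a smoothing by the set $U$ of crossings that are replaced by a cup and a cap. Arrows insert $1$, $2$ or $3$, or delete $4$, $5$ or $6$. There is one small circle between each two consecutive elements of $U$ of the same parity, and there are no others. We write a block as $[U]$, with the labels of its small circles as subscripts from left to right.

The matching is given by the following table. The last column shows only the part of $U$ in the indicated set, and the label of the circle being created or merged. The rest of the block is carried along.
\[
\begin{array}{llll}
 &\text{when}&\text{part of $U$ in}&\text{matched arrows}\\[2pt]
\text{(i)}&3\notin U&\{2,4\}&4\to24_x,\quad24_1\to2\\
\text{(ii)}&2,3,4\notin U&\{1,5\}&5\to15_x,\quad15_1\to1\\
\text{(iii)}&3\in U&\{1,2,3\}&3\to13_x,\quad13_1\to123\\
\text{(iv)}&1\notin U;\ 2,3\in U&\{3,4,5\}&345\to35_x,\quad35_1\to3
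\end{array}
\]
The unmatched blocks are $[\emptyset]$, $[6]$, $[234]$, $[2346]_1$ and $[2346]_x$. Call the source of a matched arrow \emph{low} and its target \emph{high}. A zigzag cannot continue after an unmatched arrow into a low block.

Matched arrows do not change the smoothing at $3$ or $6$, so a closed zigzag cannot change them either. Fix these two smoothings. An unmatched arrow out of a block of type $24_1$ or $13_1$ then ends at a block of the same type, which is low. An unmatched arrow into a block of type $24_x$ or $13_x$ starts at a block of the same type, which is high. So a closed zigzag uses no pair from (i) or (iii). Only two pairs remain, and they lie at different heights. Hence there is no closed zigzag.

Every unmatched arrow out of a block of type $13_1$ ends at a low block, even if it deletes $6$. So a zigzag that reaches a block containing $1,2,3$ never arrives at an unmatched block. Call such blocks \emph{dead}.

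We first list the zigzags from $[6]$ that keep $6$ in $U$. The arrows from $[6]$ lead to $[36]$, which is low, to $[26]_\ell$ for $\ell\in\{1,x\}$, and to $[16]$.
\begin{itemize}
\item From $[26]_\ell$ we go back to $[246]_{1\ell}$. The next arrow leads to the low block $[1246]_{1\ell}$ or to $[2346]_\ell$.
\item From $[16]$ we go back to $[156]_1$. The next arrow leads to the low block $[1356]_{1x}$, to $[1256]$, or to $[1356]_{x1}$.
\item From $[1256]$ we go back to $[12456]_1$. The next arrow leads to a low block $[1246]_{1\ell}$ or to the dead block $[123456]$.
\item From $[1356]_{x1}$ we go back to $[356]_1$. The next arrow leads to one of the low blocks $[36]$, $[2356]_1$, $[1356]_{11}$.
\end{itemize}
So the only zigzag from $[6]$ to $[2346]_x$ is
\[[6]\longrightarrow[26]_x\longleftarrow[246]_{1x}\longrightarrow[2346]_x,\]
and its three arrows are equivalences.

Next, the arrows from $[2346]_1$ lead to $[234]$, to the dead block $[12346]_1$, and to $[236]$. From $[236]$ we go back to $[2356]_1$, and then reach only the dead block $[12356]_1$ or the low block $[235]_1$. So the only zigzag from $[2346]_1$ to $[234]$ is the direct arrow, which is an equivalence.

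Two more applications of Lemma~\ref{lem:gauss} leave only $[\emptyset]$, the trivial braid, with $(h,k)=(3,3)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:shift}, $\cB^j(D)\simeq\Sigma^h\cB^{j-k}(D')$. In each case $D$ has $h$ more negative crossings than $D'$, and the value of $2n_--n_+$ for $D$ exceeds that for $D'$ by $k$. This proves that $\cX^j(L)$ is invariant. For any orientation, $n_\pm=s_\pm+\frac12m\pm\lambda$, where $\lambda$ is the sum of the pairwise linking numbers. Both $\lambda$ and the parity of $m$ are preserved by the moves. So $\widetilde\cX^j(L)$ is invariant too, and its definition uses no orientation.
\end{proof}

\subsection{Steenrod operations}
After inverting $3$, Theorem~\ref{thm:cube} gives cofiber sequences and equivalences
\begin{gather}
\cB^{j-1}(D_B)\longrightarrow\cB^j(D_A)\longrightarrow\cB^j(D),\label{eq:skein}\\
\cB^j(D\sqcup D')\simeq\bigvee_{j_1+j_2=j}\cB^{j_1}(D)\wedge\cB^{j_2}(D').\label{eq:union}
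\end{gather}
The first induces the long exact sequence of the crossing, whether or not its saddle is orientable.

\begin{cor}\label{cor:sq}
For each prime $p\ne3$, the mod $p$ Steenrod algebra acts on $Kh(L;\Z/p)$ and on $\widetilde{Kh}(L;\Z/p)$, preserving the quantum grading. These modules are virtual link invariants, and the long exact sequence of a crossing is a sequence of modules. On the split union of $k$ virtual trefoils, $\Sq^k\ne0$. In particular, $\cX^j(L)$ is not always a wedge of Moore spectra.
\end{cor}

\begin{proof}
The first statements follow from Theorem~\ref{thm:main} and \eqref{eq:skein}. Take the diagram of the virtual trefoil with PD notation $\{(4,3,1,2),(1,4,2,3)\}$. Its all-$B$ state has two circles, and its other states have one. In quantum grading $2$ the complex is $\Z^2\to\Z^2$, in degrees $1$ and $2$. The two splits induce opposite relative orientations on the two circles, because the other two edges of the square are single cycle smoothings. So the images of the generators are, up to sign, $1\otimes x+x\otimes1$ and $1\otimes x-x\otimes1$. Therefore $\cB^2$ is a mod $2$ Moore spectrum.

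By \eqref{eq:union}, the spectrum of $k$ disjoint copies has, after inverting $3$, a wedge summand that is a smash product of $k$ such Moore spectra. By the Cartan formula, $\Sq^k$ takes its bottom class to its top class.
\end{proof}

\section{Future Aims}

We close with three problems that the construction leaves open.

\begin{enumerate}
\item An explicit formula for $\Sq^2$ should settle Question~\ref{q:compare} at the level of this operation, by comparison with \cite{Raj}. It would also allow a search for virtual links with the same Khovanov homology and different spectra. We have not exhibited such a pair.

\item The prime $3$ enters through the averaging in Section~\ref{sec:cube}. We do not know whether $C_D^j$ always lifts to a cube of wedges of spheres without inverting it.

\item We have used only the level sets of $j$. The sets $\{p: j(p)\ge j\}$ give a filtration whose layers are the cubes $\cY_D^j$, up to suspension. We expect it to be related to the spectral sequence that Ballinger \cite{Bal} uses to bound the nonorientable slice genus. If so, it could be applied to the unoriented cobordisms of virtual links proposed for study in \cite{BKM}.
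\end{enumerate}

\end{document}
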